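\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\AA}{\mathfrak A}
\newcommand{\HH}{\mathfrak H}
\newcommand{\VV}{\mathfrak V}
\newcommand{\E}{\mathcal E}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
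\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Dirichlet Forms via Gaussian Lifts]{Modular Completely Dirichlet Forms from Derivations via Gaussian Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wirth's theorem that closable symmetric derivations on Tomita algebras generate GNS-symmetric semigroups of contractive completely positive maps. An explicit Gaussian integral takes the place of Haagerup reduction, and the bimodule is not required to be normal.
\end{abstract}

\maketitle

\section*{Introduction}

Derivations are a basic source of symmetric semigroups of completely positive maps on von Neumann algebras. When the reference weight is a trace, the square $\delta^\ast\bar\delta$ of a closable symmetric derivation always generates such a semigroup. This goes back to work of Sauvageot, Davies--Lindsay and Cipriani--Sauvageot \cite{Sau90,DL92,CS03}.

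For non-tracial weights, Wirth introduced Tomita bimodules and showed that every GNS-symmetric quantum Markov semigroup comes from a derivation into such a bimodule \cite{Wir22}. In \cite{Wir24} he proved the converse for normal Tomita bimodules. This converse has since been applied to the rigidity theory of type III algebras \cite{KW26}. For the wider class of KMS-symmetric semigroups, a characterization of the bounded generators and a representation of the unbounded ones were obtained in \cite{VW26}.

The proof in \cite{Wir24}, which is the only one we know of, has several layers. The derivation is extended to a completion of a discrete crossed product in a new locally convex topology. Haagerup's reduction theorem for weights \cite{HJX10,CPPR15} then supplies a sequence of semi-finite subalgebras, and the tracial theorem is applied to each of them. A change of weight and an approximation argument lead back to the original algebra.

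In this article we give a direct proof that uses none of these steps. It yields the main theorem of \cite{Wir24} in the following form, in which the normality assumption has been dropped.

\begin{theorem*}
Let $\delta\colon\AA\to\H$ be a closable symmetric derivation from a Tomita algebra to a Tomita bimodule. Then the closure of $a\mapsto\norm{\delta(a)}^2$ is a modular completely Dirichlet form. Consequently, $(e^{-t\delta^\ast\bar\delta})_{t\geq0}$ implements a GNS-symmetric semigroup of contractive completely positive maps on $\pi_l(\AA)''$. These maps are unital if $\AA$ is.
\end{theorem*}

The difficulty in the non-tracial case is that right multiplication by an element $a=a^\sharp$ of $\AA$ is not self-adjoint, so that the chain rule cannot be combined with the spectral theorem. To repair this, we lift $a$ by a Gaussian integral to a vector $[a]$ in $L^2(\IR)\otimes\HH$, where $\HH$ is the completion of $\AA$. One application of Cauchy's theorem shows that left and right multiplication by $[a]$ are given by two commuting \emph{self-adjoint} operators. The usual chain rule follows, and testing the resolvent equation against a truncation of $[a]$ gives a maximum principle. The product rule is only ever applied to finite products in $\AA$, so it never has to be extended to a larger algebra.

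The ingredients have the following origins. Passing to a crossed product in order to gain a trace is already the strategy of \cite{Wir24}. Our formulas are modeled on a different crossed product, Takesaki's continuous core \cite[Chapter XII]{Tak03}, and in particular on Yamagami's description of its trace by analytic functions of Gaussian decay evaluated at $t-i/2$ \cite{Yam17}. Markov semigroups and their gradient forms were extended to the core by Caspers \cite{Cas21}. The proof of the chain rule by polynomial approximation is the one from the tracial theory \cite{Sau90,DL92,CS03}, and smooth truncations are classical \cite{FOT11}. We do not use any result from these works, nor do we construct the core. Apart from basic modular theory, we only quote the standard correspondence between forms and semigroups, which is also used in \cite{Wir24}.

\subsection*{Outline of the article}

Section \ref{sec:basics} fixes the notation and states the results we quote. In Section \ref{sec:lifts} we define the Gaussian lifts and prove the chain rule. In Section \ref{sec:main} we prove the maximum principle and deduce the main result, Theorem \ref{thm:main}. Section \ref{sec:example} contains an example with a non-normal bimodule.

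\section{Basics}\label{sec:basics}

This section collects standard material. Inner products are linear in the second argument.

\subsection{Modular theory}

We use the terminology of \cite[Chapter VI]{Tak03}. Throughout, $\AA$ is a Tomita algebra with involution $^\sharp$, complex one-parameter group $(U_z)$ and completion $\HH$. The closure of $^\sharp$ is $S=J\Delta^{1/2}$, we have $J\AA=\AA$, and $U_z$ is the restriction of $\Delta^{iz}$ to $\AA$. For real $t$ we also write $U_t$ for $\Delta^{it}$ itself. With $b^\flat=U_{-i}(b^\sharp)$, the algebra $\AA$ is a right Hilbert algebra, and $(U_zb)^\sharp=U_{\bar z}(b^\sharp)$ implies
\begin{equation}\label{eq:flat}
(U_{t-i/2}\,b)^\flat=U_{t-i/2}(b^\sharp),\qquad b\in\AA,\ t\in\IR.
\end{equation}
For $a\in\AA$ and $\xi\in\HH$ we write $a\xi=\pi_l(a)\xi$ and $\xi a=\pi_r(a)\xi$. The associated full right and left Hilbert algebras are $\AA'$ and $\AA''$, and $\phi$ is the associated weight on $M=\pi_l(\AA)''$. Let
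\begin{equation*}
K=\{f\in\AA''\mid 0\leq\pi_l(f)\leq1\}.
\end{equation*}
Every $f\in K$ satisfies $Sf=f$. We include proofs of two well-known facts.

\begin{lemma}\label{lem:modular}
\textup{(a)} For $b\in\AA$, the maps $z\mapsto\pi_l(U_zb)$ and $z\mapsto\pi_r(U_zb)$ are entire in operator norm and bounded on horizontal strips.

\textup{(b)} If $u\in\HH$ and $0\leq\langle b,ub\rangle\leq\norm{b}^2$ for all $b\in\AA$, then $u\in K$.
\end{lemma}
\begin{proof}
(a) For $c,d\in\AA$, the function $\langle c,\pi_r(U_zb)d\rangle=\langle d^\sharp c,\Delta^{iz}b\rangle$ is entire and bounded on horizontal strips. Since $\norm{\pi_r(U_zb)}$ depends only on $\operatorname{Im}z$, the three lines theorem shows that it is bounded on such strips as well. Analyticity in norm follows. The proof for $\pi_l$ is analogous.

(b) By polarization, $b\mapsto ub$ extends to an operator $x$ with $0\leq x\leq1$. For $c\in\AA$ and $\eta\in\AA'$ we have $\langle\pi_r(\eta)u,c\rangle=\langle c^\sharp u,\eta^\flat\rangle$. Thus $\langle x\eta,c\rangle=\langle c^\sharp u,\eta^\flat\rangle$ for $\eta\in\AA$, and then for all $\eta\in\AA'$ because $\AA$ is a core for the closure $JSJ$ of $^\flat$. Hence $u$ is left bounded with $\pi_l(u)=x=x^\ast$, which gives $u\in K$.
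\end{proof}

\subsection{Completely Dirichlet forms}\label{subsec:forms}

Let $C$ be the closure of $\Delta^{1/4}K$ and $P_C$ the metric projection onto $C$. Let $\E$ be a closed densely defined quadratic form on $\HH$ with semigroup $(T_t)$. It is a \emph{Dirichlet form} with respect to $\AA''$ if $\E\circ J=\E$ and $\E(P_C\xi)\leq\E(\xi)$ whenever $J\xi=\xi$. It is a \emph{completely Dirichlet form} if for every $n$ the form $\E^{(n)}((\xi_{jk}))=\sum_{j,k}\E(\xi_{jk})$ is a Dirichlet form with respect to $M_n(\AA'')$. It is \emph{modular} if $\E\circ U_t=\E$ for all $t\in\IR$. We quote two results.
\begin{itemize}
\item If $T_t(C)\subset C$ for all $t\geq0$, then $\E\circ P_C\leq\E$. This holds for any nonempty closed convex set $C$ \cite[Corollary 2.4]{Ouh96}.
\item If $\E$ is a modular completely Dirichlet form, there is a point weak$^\ast$ continuous semigroup $(P_t)$ of normal contractive completely positive maps on $M$ such that $\phi\circ P_t\leq\phi$ and $\Lambda_\phi(P_t(x))=T_t\Lambda_\phi(x)$ whenever $\phi(x^\ast x)<\infty$, where $\Lambda_\phi$ is the GNS map \cite[Theorems 4.9, 5.7]{GL99}.
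\end{itemize}
In the second situation, $(P_t)$ is called \emph{GNS-symmetric} and $(T_t)$ its \emph{GNS implementation}. If all $P_t$ are unital, $\E$ is called a \emph{quantum Dirichlet form}.

\subsection{Tomita bimodules and derivations}\label{subsec:bimodules}

Let $\H$ be a Tomita bimodule over $\AA$ in the sense of \cite{Wir22,Wir24}. We replace $\H$ by its Hilbert space completion and use only the following part of its structure. It carries commuting non-degenerate left and right actions of $\AA$, an anti-unitary involution $\J$ and a strongly continuous unitary group $(\U_t)_{t\in\IR}$ such that, for $a\in\AA$ and $\xi,\eta\in\H$,
\begin{itemize}
\item $\norm{a\xi}\leq\norm{\pi_l(a)}\norm{\xi}$ and $\norm{\xi a}\leq\norm{\pi_r(a)}\norm{\xi}$,
\item $\langle a\xi,\eta\rangle=\langle\xi,a^\sharp\eta\rangle$ and $\langle\xi a,\eta\rangle=\langle\xi,\eta a^\flat\rangle$,
\item $\U_t(a\xi)=(U_ta)(\U_t\xi)$ and $\U_t(\xi a)=(\U_t\xi)(U_ta)$.
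\end{itemize}
The space $\HH$ itself has these properties. The bimodule is \emph{normal} if the left action extends to a normal representation of $M$. We do not assume this.

A \emph{symmetric derivation} is a linear map $\delta\colon\AA\to\H$ with
\begin{equation*}
\delta(ab)=a\delta(b)+\delta(a)b,\qquad\delta\circ J=\J\circ\delta,\qquad\delta\circ U_t=\U_t\circ\delta\quad(t\in\IR).
\end{equation*}
In \cite{Wir24} the last identity is also required for complex $t$, which we will not need.

From now on $\delta$ is a closable symmetric derivation. Let $\E=\norm{\bar\delta(\cdot)}^2$ and $A=\delta^\ast\bar\delta$, and let $\VV$ be the Hilbert space $\dom(\bar\delta)$ with the graph inner product. Since $J$ and $U_t$ map $\AA$ onto itself and preserve $\norm{\delta(\cdot)}$, we have
\begin{equation}\label{eq:invariance}
\E\circ J=\E,\qquad\E\circ U_t=\E.
\end{equation}
Hence $A$ commutes with $J$ and strongly with $\Delta$, and $(U_t)$ restricts to a strongly continuous unitary group on $\VV$.

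\section{Gaussian lifts and the chain rule}\label{sec:lifts}

In this section we attach two commuting operators to an element of $\AA$ and use them to prove a chain rule. Let $\K$ be either $\HH$ or $\H$, and write $U_t$ for the unitary group in both cases.

For $\tau>0$ and $z\in\IC$ let $\gamma_\tau(z)=(2\pi\tau)^{-1/2}e^{-z^2/2\tau}$, so that $\gamma_\sigma\ast\gamma_\tau=\gamma_{\sigma+\tau}$. Fix $\epsilon>0$. For $a,b\in\AA$ define bounded operators on $L^2(\IR;\K)=L^2(\IR)\otimes\K$ by
\begin{align*}
(G\,\Xi)(t)&=\int_\IR\gamma_\epsilon(s)\,U_s\Xi(t-s)\,ds,&(\ell(a)\Xi)(t)&=a\,\Xi(t),\\
(H_\tau\Xi)(t)&=\int_\IR\gamma_\tau(s)\,\Xi(t-s)\,ds,&(r(b)\Xi)(t)&=\Xi(t)\,(U_{t-i/2}\,b).
\end{align*}
The operators $G$ and $H_\tau$ are symmetric averages of unitary groups, hence self-adjoint contractions. We have $\ell(a)^\ast=\ell(a^\sharp)$ and, by \eqref{eq:flat}, $r(b)^\ast=r(b^\sharp)$. Each operator in the first line commutes with each operator in the second line. For $G$ and $r(b)$ this is the identity
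\begin{equation*}
U_s\big(\Xi(t-s)\,(U_{t-s-i/2}\,b)\big)=\big(U_s\Xi(t-s)\big)\,(U_{t-i/2}\,b),
\end{equation*}
and for the other pairs it is obvious. Therefore the operators
\begin{equation*}
L_a=G\,\ell(a)\,G,\qquad R_b^\tau=H_\tau\,r(b)\,H_\epsilon
\end{equation*}
commute. We abbreviate $R_b=R_b^\epsilon$. If $a=a^\sharp$, then $L_a$ and $R_a$ are both self-adjoint. For $\K=\HH$ and $f\in K$ we also put $L_f=G(1\otimes\pi_l(f))G$. This operator commutes with $R_b$ and satisfies $0\leq L_f\leq1$.

Now let $x_1,\dots,x_n$ be given, one of them in $\K$ and the others in $\AA$. Their \emph{Gaussian lift} is
\begin{equation}\label{eq:lift}
[x_1,\dots,x_n]_\tau=\int_{\IR^n}\gamma_\tau(\,\cdot-\tfrac i2-s_n)\otimes(U_{s_1}x_1)\cdots(U_{s_n}x_n)\,d\mu_n(s)\in L^2(\IR)\otimes\K,
\end{equation}
where $\mu_n$ is the probability measure with density $\gamma_\epsilon(s_1)\gamma_{2\epsilon}(s_2-s_1)\cdots\gamma_{2\epsilon}(s_n-s_{n-1})$. The integrand is bounded and continuous by Lemma \ref{lem:modular}(a). Again we omit the index $\tau$ if $\tau=\epsilon$. The map $v\mapsto[v]$ is bounded from $\VV$ to $L^2(\IR)\otimes\VV$, and $(1\otimes\bar\delta)[v]=[\bar\delta v]$.

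\begin{lemma}\label{lem:mult}
For $a,b\in\AA$,
\begin{equation*}
L_a[x_1,\dots,x_n]_\tau=[a,x_1,\dots,x_n]_\tau,\qquad R_b^\tau[x_1,\dots,x_n]=[x_1,\dots,x_n,b]_\tau.
\end{equation*}
Moreover, $L_f[b]=[f,b]$ for $f\in K$.
\end{lemma}
\begin{proof}
Applying $G$ to \eqref{eq:lift} translates all variables $s_j$ by a common amount, which is averaged against $\gamma_\epsilon$. The first application of $G$ thus turns the factor $\gamma_\epsilon(s_1)$ into $\gamma_{2\epsilon}(s_1)$. Then $\ell(a)$ puts $a$ in front of the product. The second application of $G$ turns $a$ into $U_{s_0}a$ and $\gamma_{2\epsilon}(s_1)$ into $\gamma_\epsilon(s_0)\gamma_{2\epsilon}(s_1-s_0)$, with a new integration variable $s_0$. This proves the first identity, and the same computation gives $L_f[b]=[f,b]$.

For the second identity let $\xi\in\K$. The operator $R_b^\tau$ maps $\gamma_\epsilon(\,\cdot-\frac i2-s_n)\otimes\xi$ to the function whose value at $t$ is
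\begin{multline*}
\int_\IR\gamma_\tau(t-\sigma)\,\gamma_{2\epsilon}(\sigma-\tfrac i2-s_n)\,\xi\,(U_{\sigma-i/2}\,b)\,d\sigma\\
=\int_\IR\gamma_\tau(t-\tfrac i2-\sigma)\,\gamma_{2\epsilon}(\sigma-s_n)\,\xi\,(U_\sigma b)\,d\sigma.
\end{multline*}
The equality is Cauchy's theorem, which applies because $z\mapsto\xi\,(U_zb)$ is entire and bounded on horizontal strips by Lemma \ref{lem:modular}(a). Now take $\xi=(U_{s_1}x_1)\cdots(U_{s_n}x_n)$, rename $\sigma$ as $s_{n+1}$ and integrate against $\mu_n$.
\end{proof}

For $F\in C^1(\IR)$ with $F(0)=0$ let
\begin{equation*}
\tilde F(s,t)=\int_0^1F'(\theta s+(1-\theta)t)\,d\theta,\qquad F_1(t)=\tilde F(t,0).
\end{equation*}
Thus $\tilde F$ is the divided difference of $F$, and $F(t)=tF_1(t)$.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $a=a^\sharp\in\AA$ and let $F$ be as above. Then $F_1(L_a)[a]=F_1(R_a)[a]$. This vector $\Phi$ belongs to $L^2(\IR)\otimes\VV$, and
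\begin{equation*}
(1\otimes\bar\delta)\Phi=\tilde F(L_a,R_a)[\delta a].
\end{equation*}
\end{lemma}
\begin{proof}
Let first $F(t)=t^n$. By Lemma \ref{lem:mult}, $L_a^{n-1}[a]$ and $R_a^{n-1}[a]$ both equal the lift $[a,\dots,a]$ with $n$ entries. By the product rule in $\AA$, its integrand is bounded and continuous with values in $L^2(\IR)\otimes\VV$, and
\begin{equation*}
(1\otimes\bar\delta)[a,\dots,a]=\sum_{j=1}^n[\underbrace{a,\dots,a}_{j-1},\delta a,\underbrace{a,\dots,a}_{n-j}]=\sum_{j=1}^nL_a^{j-1}R_a^{n-j}[\delta a]=\tilde F(L_a,R_a)[\delta a].
\end{equation*}
By linearity the lemma holds for polynomials. For general $F$ choose polynomials $p_k$ with $p_k(0)=0$ and $p_k'\to F'$ locally uniformly. Then $\tilde p_k\to\tilde F$ locally uniformly, and the claim follows because $1\otimes\bar\delta$ is closed.
\end{proof}

\begin{remark}
The following picture motivates the formulas, but plays no role in the proofs. Let $(\lambda_s)$ be the unitary group that implements the modular group in the continuous core of $M$, and let $g=\int\gamma_\epsilon(s)\lambda_s\,ds$. Then $[a]$ represents $g\pi_l(a)g$ in the $L^2$ space of the trace, $L_a$ and $R_a$ are left and right multiplication by this element, and $\Phi$ represents $F(g\pi_l(a)g)$.
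\end{remark}

\section{The Dirichlet property for closable derivations}\label{sec:main}

In this section we show that the resolvent of $A$ leaves $K$ invariant and deduce the main theorem. As the chain rule applies to self-adjoint elements of $\AA$, we first need an approximation by such elements.

\begin{lemma}\label{lem:approx}
If $f\in K$, then $u=(1+A)^{-1}f$ is the limit in $\VV$ of a sequence $(a_k)$ in $\AA$ with $a_k^\sharp=a_k$.
\end{lemma}
\begin{proof}
The operator $B=(1+A)^{1/2}$ is unitary from $\VV$ to $\HH$, and it commutes with $J$ and strongly with $\Delta$. Hence $B\AA$ is dense in $\HH$, invariant under $(U_t)$ and contained in $\dom(S)$, with $SBb=Bb^\sharp$ for $b\in\AA$. It follows that $B\AA$ is a core for $S$. Indeed, its closure in the graph norm of $S$ is invariant under the spectral projections $1_{[1/n,n]}(\Delta)$, so by density it contains their ranges.

Since $Bu=B^{-1}f$ is fixed by $S$, there are $b_k\in\AA$ with $Bb_k\to Bu$ and $Bb_k^\sharp\to Bu$. Take $a_k=\frac12(b_k+b_k^\sharp)$.
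\end{proof}

\begin{proposition}[Maximum principle]\label{prop:max}
If $f\in K$, then $u=(1+A)^{-1}f\in K$.
\end{proposition}
\begin{proof}
Fix $\epsilon>0$ and choose $F\in C^2(\IR)$ with $0\leq F'\leq1$, $F=0$ on $[0,1]$ and $F'=1$ outside $[-\epsilon,1+\epsilon]$. Then
\begin{equation}\label{eq:cutoff}
-\epsilon\leq t-F(t)\leq1+\epsilon,\qquad t\in\IR,
\end{equation}
and $F_2(t)=F(t)/t^2$, $F_2(0)=0$, defines a continuous function. For $a=a^\sharp\in\AA$ let $\Phi_a=F_1(L_a)[a]=F_1(R_a)[a]$. An index $\VV$ will indicate the inner product or norm of $L^2(\IR)\otimes\VV$.

\emph{Step 1: We show that $\norm{\Phi_a}_\VV\leq\norm{[a-u]}_\VV$.} Since $0\leq\tilde F\leq1$, Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:energy}
\norm{(1\otimes\bar\delta)\Phi_a}^2\leq\langle[\delta a],(1\otimes\bar\delta)\Phi_a\rangle.
\end{equation}
For $s\in[0,1]$ and $t\in\IR$ we have $(t-s)F(t)\geq F(t)^2$, because $F(s)=0$ and $0\leq F'\leq1$. Hence $(t-s)F_2(t)\geq F_1(t)^2$. As $L_f$ commutes with $R_a$ and $0\leq L_f\leq1$, the spectral theorem yields $(R_a-L_f)F_2(R_a)\geq F_1(R_a)^2$. Moreover, $\Phi_a=R_aF_2(R_a)[a]$, and $R_a[f]=[f,a]=L_f[a]$ by Lemma \ref{lem:mult}. Therefore
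\begin{equation}\label{eq:order}
\langle[a]-[f],\Phi_a\rangle=\langle(R_a-L_f)[a],F_2(R_a)[a]\rangle\geq\norm{\Phi_a}^2.
\end{equation}
Finally, $(1+A)U_su=U_sf$ means that $\langle U_su,v\rangle_\VV=\langle U_sf,v\rangle$ for all $v\in\VV$. By \eqref{eq:lift} this implies $\langle[u],\Phi_a\rangle_\VV=\langle[f],\Phi_a\rangle$. Adding \eqref{eq:energy} and \eqref{eq:order}, we obtain
\begin{equation*}
\norm{\Phi_a}_\VV^2\leq\langle[a],\Phi_a\rangle_\VV-\langle[f],\Phi_a\rangle=\langle[a-u],\Phi_a\rangle_\VV,
\end{equation*}
which proves the claim.

\emph{Step 2: We pass to the limit.} Let $b\in\AA$. Lemma \ref{lem:mult} with $\tau=1$ gives $L_a[b]_1=[a,b]_1=R_b^1[a]$. Since $L_a$ commutes with $R_b^1$, it follows that
\begin{equation*}
(L_a-F(L_a))[b]_1=(1-F_1(L_a))R_b^1[a]=R_b^1([a]-\Phi_a).
\end{equation*}
Let $a$ run through the sequence $(a_k)$ from Lemma \ref{lem:approx}. Then $[a_k]\to[u]$, and $\Phi_{a_k}\to0$ by Step 1. So the right side converges to $R_b^1[u]=[u,b]_1$, and \eqref{eq:cutoff} implies
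\begin{equation*}
-\epsilon\norm{[b]_1}^2\leq\langle[b]_1,[u,b]_1\rangle\leq(1+\epsilon)\norm{[b]_1}^2.
\end{equation*}
Now let $\epsilon\to0$. For $\tau=1$ the integrand in \eqref{eq:lift} does not depend on $\epsilon$, while $\mu_n$ concentrates at the origin. Hence $[b]_1\to\beta\otimes b$ and $[u,b]_1\to\beta\otimes ub$ in norm, where $\beta=\gamma_1(\,\cdot-\frac i2)\neq0$. We conclude that $0\leq\langle b,ub\rangle\leq\norm{b}^2$, and Lemma \ref{lem:modular}(b) shows that $u\in K$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\AA$ be a Tomita algebra, $\H$ a Tomita bimodule over $\AA$ and $\delta\colon\AA\to\H$ a closable symmetric derivation. Then $\E=\norm{\bar\delta(\cdot)}^2$ is a modular completely Dirichlet form with respect to $\AA''$, and its semigroup is the GNS implementation of a GNS-symmetric semigroup of contractive completely positive maps on $\pi_l(\AA)''$. If $\AA$ has a unit, then $\E$ is a quantum Dirichlet form.
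\end{theorem}
\begin{proof}
Proposition \ref{prop:max}, applied to $\lambda^{1/2}\delta$, shows that $(1+\lambda A)^{-1}$ leaves $K$ invariant for every $\lambda>0$. This operator commutes with $\Delta^{1/4}$, so it also leaves $C$ invariant. The same then holds for the strong limit $T_t=\lim_n(1+\frac tnA)^{-n}$. Thus $\E\circ P_C\leq\E$, and by \eqref{eq:invariance}, $\E$ is a modular Dirichlet form.

For every $n$, the space $M_n(\H)$ has the properties listed in Subsection \ref{subsec:bimodules} over the Tomita algebra $M_n(\AA)$. Here the actions are matrix multiplication, the groups act entrywise and the involution is $(\xi_{jk})\mapsto(\J\xi_{kj})$. The norm bounds persist because $\ast$-homomorphisms of $C^\ast$-algebras are completely contractive. Applying $\delta$ entrywise defines a closable symmetric derivation whose closed form is $\E^{(n)}$. By the first paragraph, $\E^{(n)}$ is a Dirichlet form with respect to $M_n(\AA)''=M_n(\AA'')$. So $\E$ is a modular completely Dirichlet form, and Subsection \ref{subsec:forms} provides the semigroup $(P_t)$.

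If $\AA$ has a unit $e$, it acts as the identity on $\H$ by non-degeneracy, so $\delta(e)=\delta(e^2)=2\delta(e)$. Hence $\delta(e)=0$ and $T_te=e$. As $e=\Lambda_\phi(1)$, this means $P_t(1)=1$.
\end{proof}

\begin{remark}
The strong continuity of $(\U_t)$ is not a real restriction. Since $(U_t)$ is strongly continuous on $\VV$, Lemma \ref{lem:modular}(a) shows that it holds automatically on the closed subbimodule generated by $\delta(\AA)$, which is the only part of $\H$ that matters.
\end{remark}

\section{An example}\label{sec:example}

The bimodules constructed in \cite{Wir22} from modular quantum Dirichlet forms need not be normal, so it is natural to have Theorem \ref{thm:main} without this assumption. Here is a simple instance.

\begin{example}
Let $m$ be a purely atomic probability measure with full support in $[0,1]$, and let $\rho\in M_2(\IC)$ be an invertible density matrix. Then $\AA=C^1([0,1];M_2(\IC))$ is a Tomita algebra with the pointwise algebraic operations and
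\begin{equation*}
\langle a,b\rangle=\int_0^1\operatorname{tr}(\rho\,a^\ast b)\,dm,\qquad U_za=\rho^{iz}a\rho^{-iz}.
\end{equation*}
The same formulas, with Lebesgue measure in place of $m$, make $\H=C([0,1];M_2(\IC))$ a Tomita bimodule over $\AA$. It is not normal, since Lebesgue measure is not absolutely continuous with respect to $m$.

The symmetric derivation $\delta(a)=a'$ is closable. Indeed, if $a_k\to0$ in $L^2(m)$ and $a_k'\to\xi$ in $L^2(dx)$, then $\int_x^y\xi=\lim_k(a_k(y)-a_k(x))=0$ for all atoms $x,y$ of $m$. The atoms are dense, so $\xi=0$. By Theorem \ref{thm:main}, the closure of $a\mapsto\int_0^1\operatorname{tr}(\rho\,(a')^\ast a')\,dx$ is a modular quantum Dirichlet form.
\end{example}

\begin{thebibliography}{CPPR15}

\bibitem[Cas21]{Cas21}
M. Caspers, Gradient forms and strong solidity of free quantum groups, \emph{Math. Ann.} 379 (2021), 271--324.

\bibitem[CPPR15]{CPPR15}
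M. Caspers, J. Parcet, M. Perrin and \'E. Ricard, Noncommutative de Leeuw theorems, \emph{Forum Math. Sigma} 3 (2015), e21.

\bibitem[CS03]{CS03}
F. Cipriani and J.-L. Sauvageot, Derivations as square roots of Dirichlet forms, \emph{J. Funct. Anal.} 201 (2003), 78--120.

\bibitem[DL92]{DL92}
E. B. Davies and J. M. Lindsay, Non-commutative symmetric Markov semigroups, \emph{Math. Z.} 210 (1992), 379--411.

\bibitem[FOT11]{FOT11}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem[GL99]{GL99}
S. Goldstein and J. M. Lindsay, Markov semigroups KMS-symmetric for a weight, \emph{Math. Ann.} 313 (1999), 39--67.

\bibitem[HJX10]{HJX10}
U. Haagerup, M. Junge and Q. Xu, A reduction method for noncommutative $L_p$-spaces and applications, \emph{Trans. Amer. Math. Soc.} 362 (2010), 2125--2165.

\bibitem[KW26]{KW26}
M. Kumar and M. Wirth, Coarse rigidity in von Neumann algebras via derivations, arXiv:2609.26496 (2026).

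\bibitem[Ouh96]{Ouh96}
E. M. Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, \emph{Potential Anal.} 5 (1996), 611--625.

\bibitem[Sau90]{Sau90}
J.-L. Sauvageot, Quantum Dirichlet forms, differential calculus and semigroups, in: \emph{Quantum probability and applications V}, Lecture Notes in Math. 1442, Springer, 1990, 334--346.

\bibitem[Tak03]{Tak03}
M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[VW26]{VW26}
M. Vernooij and M. Wirth, The differential structure of generators of KMS-symmetric quantum Markov semigroups, arXiv:2610.09678 (2026).

\bibitem[Wir22]{Wir22}
M. Wirth, The differential structure of generators of GNS-symmetric quantum Markov semigroups, arXiv:2207.09247 (2022).

\bibitem[Wir24]{Wir24}
M. Wirth, Modular completely Dirichlet forms as squares of derivations, \emph{Int. Math. Res. Not. IMRN} 2024, no. 14, 10597--10614; arXiv:2307.04502.

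\bibitem[Yam17]{Yam17}
S. Yamagami, Around trace formulas in non-commutative integration, arXiv:1701.04127 (2017).

\end{thebibliography}

\end{document}
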